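\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand*{\hh}{\mathscr{H}}
\newcommand*{\kk}{\mathscr{K}}
\newcommand*{\ee}{\mathscr{E}}
\newcommand*{\ddd}{\mathscr{D}}
\newcommand*{\nul}{\mathscr{N}}
\newcommand*{\ran}{\mathscr{R}}
\newcommand*{\ogr}{\boldsymbol{B}}
\newcommand*{\Le}{\leqslant}
\newcommand*{\Ge}{\geqslant}

\begin{document}

\title[An elementary approach to roots of quasinormal operators]
{An elementary approach to $n$th roots\\ of quasinormal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Pietrzycki and J. Stochel proved that an operator of class A with a
quasinormal power is quasinormal. We give a short proof that uses only
the factorization of $x^n-t^n$ and the spectral theorem for one positive
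operator. Their intertwining theorem and their theorem on unbounded
subnormal roots also receive short proofs. The method extends to
paranormal operators.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec.1}

Normality can be weakened in many ways, and for each resulting class one
may ask what a power of an operator reveals about the operator itself.
We begin by listing the classes that occur in this paper.

Let $\hh$ and $\kk$ be complex Hilbert spaces. The symbol $\ogr(\hh,\kk)$
stands for the bounded linear operators from $\hh$ to $\kk$. We put
$\ogr(\hh)=\ogr(\hh,\hh)$ and write $\ogr_+(\hh)$ for its positive cone.
With $|T|=(T^*T)^{1/2}$, one calls $T\in\ogr(\hh)$
\begin{itemize}
\item \emph{quasinormal} if $T$ commutes with $T^*T$,
\item \emph{subnormal} if $T$ has a normal extension to a possibly
larger Hilbert space,
\item \emph{hyponormal} if $TT^*\Le T^*T$,
\item of \emph{class A} if $T^*T\Le |T^2|$,
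\item \emph{paranormal} if $\|Th\|^2\Le\|T^2h\|\,\|h\|$ for every
$h\in\hh$.
\end{itemize}
Each class is contained in the next. Class A also contains the
$p$-hyponormal and the log-hyponormal operators (see \cite{FIY98,Fur01}).

A root of a normal operator is normal if it is hyponormal (J. G. Stampfli
\cite{Sta62}) or merely paranormal (T. Ando \cite{Ando72}). R. E. Curto,
S. H. Lee and J. Yoon \cite{CLY20} asked whether subnormal square roots
of quasinormal operators are quasinormal. P. Pietrzycki and J. Stochel
showed in \cite{PS21} that they are, and later obtained the following
stronger result. Our main purpose is to give it a simple proof.

\begin{theorem}[{\cite[Theorem~1.3]{PS23}}]\label{classA}
If $T\in\ogr(\hh)$ is of class A and $T^n$ is quasinormal for some
integer $n\Ge2$, then $T$ is quasinormal.
\end{theorem}

The proof in \cite{PS23} has two ingredients. One is M. Ito's theorem
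\cite[Theorem~1]{Ito02} that the sequence
$\{(T^{*k}T^k)^{1/k}\}_{k=1}^\infty$ is increasing whenever $T$ is of
class A. The other is the intertwining theorem below, which extends
\cite[Lemma~3.7]{P18}.

\begin{theorem}[{\cite[Theorem~1.4]{PS23}}]\label{inter}
Let $A\in\ogr(\hh,\kk)$, $B\in\ogr_+(\hh)$, $C\in\ogr_+(\kk)$ and
$0<\alpha<\beta<\infty$. The following are equivalent\/{\rm:}
\begin{enumerate}
\item[(i)] $A^*A\Le B$ and $A^*C^sA=B^{s+1}$ for $s=\alpha,\beta$,
\item[(ii)] $A^*A=B$ and $AB=CA$.
\end{enumerate}
\end{theorem}

In \cite{PS23}, Theorem~\ref{inter} is derived from the Douglas
factorization theorem, the equality case of a Kadison-type inequality,
and the characterization of spectral measures by two moments
\cite[Theorem~4.2]{PS21}, which rests on the theory of operator monotone
functions. Pietrzycki's recent solution of the flatness problem
\cite[Theorem~1.3]{P26a} also yields Theorem~\ref{classA}, but it uses
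the same two ingredients and an additional interpolation estimate.

The proof of Theorem~\ref{classA} in Section~\ref{Sec.3} needs none of
these results. For $t>0$, the factorization of $x^n-t^n$ exhibits
$(T^{*n}T^n-t^nI)^2$ as a sum of positive operators. Two of the summands
control the difference $|T^2|-T^*T$ and the commutator of $|T^2|$ with
$T$. Cutting the spectrum of $T^{*n}T^n$ into short intervals
(Lemma~\ref{key}) shows that both are zero.

In Section~\ref{Sec.4} the same lemma gives a direct proof of
Theorem~\ref{inter}. The remaining main result of \cite{PS23} concerns
unbounded operators (see Section~\ref{Sec.2} for the definitions) and is
proved there by a separate argument based on the Stieltjes moment
problem. In Section~\ref{Sec.5} we deduce it from Theorem~\ref{classA},
using only the hyponormality of the root.

\begin{theorem}[{cf.\ \cite[Theorem~1.7]{PS23}}]\label{unb}
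Let $T$ be a closed densely defined operator in $\hh$ which is subnormal
or, more generally, hyponormal. If $T^n$ is quasinormal for some integer
$n\Ge2$, then $T$ is quasinormal.
\end{theorem}

Finally, Section~\ref{Sec.6} shows that the known refinements of
Theorem~\ref{classA} can be reached in the same way.

\begin{theorem}\label{para}
Let $T\in\ogr(\hh)$ be paranormal. If
$(T^{*m}T^m)^{1/m}=(T^{*k}T^k)^{1/k}$ for some integers $1\Le m<k$ with
$k\Ge3$, then $T$ is quasinormal.
\end{theorem}

For operators of class A, this is \cite[Theorem~4.1]{PS23} when
$k-m\Ge2$ and \cite[Theorem~1.3]{P26a} when $k-m=1$. The case
$(m,k)=(n,2n)$ shows that paranormal $n$th roots of quasinormal operators
are quasinormal. That statement, which answers a question of
H. Stankovi\'c and C. Kubrusly \cite[Question~2.11]{SK25}, is due to
J.-B. Zhou and S. Yang \cite{ZY26}. Unbounded hyponormal roots are the
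subject of a preprint by M. A. Aouichaoui \cite{Aou26}, which we know
only through its citation in \cite{ASS26}. We claim no priority for these
two extensions. We have not examined the proofs of them in
\cite{ZY26,Aou26}, so our comparison of methods is with
\cite{PS23,P26a}.

\section{Preliminaries}\label{Sec.2}

We write $\ddd(T)$, $\nul(T)$ and $\ran(T)$ for the domain, kernel and
range of an operator $T$, and abbreviate $T-tI$ to $T-t$.

A closed densely defined operator $T$ in $\hh$ is \emph{quasinormal} if
$T(T^*T)=(T^*T)T$. By \cite[Theorem~3.1]{JJS14}, this is the same as
requiring that $E(\varDelta)T\subseteq TE(\varDelta)$ for every spectral
projection $E(\varDelta)$ of $|T|$, and we use the definition in this
form. A densely defined operator $T$ is \emph{hyponormal} if
$\ddd(T)\subseteq\ddd(T^*)$ and $\|T^*h\|\Le\|Th\|$ for $h\in\ddd(T)$. It
is \emph{subnormal} if $T\subseteq N$ for a normal operator $N$ in a
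Hilbert space containing $\hh$. Subnormal operators are hyponormal.
Indeed, each $h\in\ddd(T)$ lies in $\ddd(N)=\ddd(N^*)$, and
$\langle Tg,h\rangle=\langle g,N^*h\rangle$ for $g\in\ddd(T)$. Hence
$h\in\ddd(T^*)$ and $\|T^*h\|\Le\|N^*h\|=\|Th\|$.

We need one lemma.

\begin{lemma}\label{key}
Let $B\in\ogr_+(\hh)$ and let $X\in\ogr(\hh,\kk)$ vanish on $\nul(B)$.
Suppose that there is a continuous function
$c\colon(0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{dom}
\|Xh\|\Le c(t)\,\|(B-t)h\|,\quad h\in\hh,\ t>0.
\end{equation}
Then $X=0$.
\end{lemma}

\begin{proof}
Let $E$ be the spectral measure of $B$. Fix $0<a<b$ and put
$K=(b-a)\max_{[a,b]}c$. Split $(a,b]$ into $N$ disjoint intervals
$\varDelta_1,\dots,\varDelta_N$ of equal length. Taking $t\in\varDelta_j$
in \eqref{dom} gives $\|XE(\varDelta_j)\|\Le K/N$. Hence
\begin{equation*}
\|XE((a,b])\|^2=\Big\|\sum_{j=1}^N XE(\varDelta_j)X^*\Big\|
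\Le\sum_{j=1}^N\|XE(\varDelta_j)\|^2\Le\frac{K^2}{N}.
\end{equation*}
As $N$, $a$ and $b$ are arbitrary, $XE((0,\infty))=0$. By assumption,
$XE(\{0\})=0$ as well.
\end{proof}

The lemma is not new. Through Douglas's range inclusion theorem
\cite{Dou66}, it is an easy case of C. R. Putnam's theorem on the ranges
of the translates of a normal operator \cite{Put71}. T. Hayashi
\cite{Hay09} used such subdivisions of the spectrum in connection with
Jensen's inequality, and a related domination argument appears in
\cite{P26b}.

For $T\in\ogr(\hh)$ and $t>0$, we set
\begin{equation}\label{pencil}
Q_t=T^{*2}T^2-2tT^*T+t^2.
\end{equation}
These are the operators by whose positivity Ando \cite{Ando72}
characterized paranormality. Let $L$ be the linear map from polynomials
in $x$ to $\ogr(\hh)$ given by $L(x^j)=T^{*j}T^j$ for $j\Ge0$. Then
\begin{equation}\label{Lmap}
L\big(x^j(x-t)^2\big)=T^{*j}Q_tT^j,\quad j\Ge0.
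\end{equation}

\section{Class A roots of bounded quasinormal operators}\label{Sec.3}

\begin{proof}[Proof of Theorem~\ref{classA}]
Put $P=T^{*n}T^n$, $R=|T^2|$ and $Y=(R-T^*T)^{1/2}$. The last definition
makes sense because $T$ is of class A. It suffices to show that $Y=0$ and
$RT-TR=0$.

Let $t>0$. By \eqref{pencil},
\begin{equation}\label{squares}
Q_t=(R-t)^2+2tY^2\Ge0.
\end{equation}
Since $T^n$ commutes with $P$, we have
$T^{*2n}T^{2n}=T^{*n}PT^n=P^2$. Therefore, applying $L$ to the identity
\begin{equation*}
x^{2n}-2t^nx^n+t^{2n}=\sum_{i,j=0}^{n-1}t^{2n-2-i-j}x^{i+j}(x-t)^2
\end{equation*}
and using \eqref{Lmap}, we get
\begin{equation*}
(P-t^n)^2=\sum_{i,j=0}^{n-1}t^{2n-2-i-j}\,T^{*(i+j)}Q_tT^{i+j}.
\end{equation*}
All summands are positive. Keep only those with $(i,j)=(0,0)$ and
$(i,j)=(1,0)$; the second is present because $n\Ge2$. By \eqref{squares},
for every $h\in\hh$,
\begin{equation*}
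\|(R-t)h\|^2+2t\|Yh\|^2+t^{-1}\|(R-t)Th\|^2
\Le t^{2-2n}\|(P-t^n)h\|^2.
\end{equation*}
As $RT-TR=(R-t)T-T(R-t)$, it follows that
\begin{align*}
\|Yh\|&\Le t^{\frac12-n}\,\|(P-t^n)h\|,\\
\|(RT-TR)h\|&\Le t^{1-n}\big(\sqrt t+\|T\|\big)\|(P-t^n)h\|.
\end{align*}
After replacing $t$ by $t^{1/n}$, these are estimates of the form
\eqref{dom} with $B=P$.

The inequality $T^*T\Le R$ gives $\nul(T^2)=\nul(R)\subseteq\nul(T)$, so
$\nul(P)=\nul(T^n)=\nul(T)=\nul(R)$. Thus $Y$ and $RT-TR$ vanish on
$\nul(P)$. By Lemma~\ref{key}, both are zero.
\end{proof}

\begin{rem}
If Ito's theorem is taken for granted, as it is in \cite{PS23}, then one
computation can replace both Theorem~\ref{inter} and Lemma~\ref{key}. Put
$D=(T^{*n}T^n)^{1/n}$. The quasinormality of $T^n$ gives $T^{*k}T^k=D^k$
for all multiples $k$ of $n$. By Ito's theorem, this equality then holds
for all $k\Ge n$, and $T^*T\Le D$. Hence $T^*D^kT=D^{k+1}$ for $k\Ge n$,
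and so
\begin{equation*}
(D^nT-TD^n)^*(D^nT-TD^n)+D^n(D-T^*T)D^n=0.
\end{equation*}
Both summands are positive, so both vanish. The first shows that $T$
commutes with $D^n$, and hence with $D$. The second, together with
$0\Le D-T^*T\Le D$, gives $D=T^*T$.
\end{rem}

\section{A direct proof of the intertwining theorem}\label{Sec.4}

The role of $(x^n-t^n)^2$ is now played by another function with a double
zero at $x=t$. For $0<\alpha<\beta$, let
\begin{equation}\label{ft}
f_t(x)=\alpha x^\beta-\beta t^{\beta-\alpha}x^\alpha
+(\beta-\alpha)t^\beta,\quad x\Ge0,\ t>0.
\end{equation}
We have $f_1(1)=0$ and $f_1'(x)=\alpha\beta(x^{\beta-1}-x^{\alpha-1})$
for $x>0$. Thus $f_1(x)>0$ for $x\ne1$, $f_1'(1)=0$ and $f_1''(1)>0$.
Consequently, $f_1(x)=(x-1)^2g(x)$ for a continuous function
$g\colon[0,\infty)\to(0,\infty)$, and
\begin{equation}\label{ftg}
f_t(x)=t^\beta f_1(x/t)=t^{\beta-2}g(x/t)\,(x-t)^2.
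\end{equation}

\begin{proof}[Proof of Theorem~\ref{inter}]
(i)$\Rightarrow$(ii) The two equalities in (i) give
\begin{equation*}
A^*f_t(C)A+(\beta-\alpha)t^\beta(B-A^*A)=Bf_t(B),\quad t>0.
\end{equation*}
Put $Y=(B-A^*A)^{1/2}$ and $M=\max\{\|B\|,\|C\|\}$. Let $a(t)$ and $b(t)$
be the minimum and the maximum of $t^{\beta-2}g(x/t)$ over $x\in[0,M]$.
They are strictly positive and continuous in $t$. By \eqref{ftg}, for
every $h\in\hh$,
\begin{equation*}
a(t)\|(C-t)Ah\|^2+(\beta-\alpha)t^\beta\|Yh\|^2
\Le Mb(t)\|(B-t)h\|^2.
\end{equation*}
Hence both $Y$ and $CA-AB=(C-t)A-A(B-t)$ satisfy an estimate of the form
\eqref{dom}. They vanish on $\nul(B)$ because $A^*A\Le B$. By
Lemma~\ref{key}, both are zero.

(ii)$\Rightarrow$(i) Approximating $x^s$ by polynomials, we get
$C^sA=AB^s$ for $s>0$. Thus $A^*C^sA=A^*AB^s=B^{s+1}$.
\end{proof}

\section{Hyponormal roots of unbounded quasinormal operators}
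\label{Sec.5}

We show that the root leaves invariant an increasing sequence of spectral
subspaces of $|T^n|$, and apply Theorem~\ref{classA} on each of them.

\begin{proof}[Proof of Theorem~\ref{unb}]
Put $W=T^n$, let $E$ be the spectral measure of $|W|$, and set
$\hh_j=\ran(E([0,j]))$ for integers $j\Ge1$. Then
$\hh_j\subseteq\ddd(W)\subseteq\ddd(T)$. Being quasinormal, $W$ maps
$\hh_j$ into itself, with norm at most $j$. By the closed graph theorem,
$T_j:=T|_{\hh_j}$ belongs to $\ogr(\hh_j,\hh)$.

We claim that $T\hh_j\subseteq\hh_j$. Let $h\in\hh_j$, $r>j$ and
$F=E((r,\infty))$. The vector $h$ lies in the domain of every power of
$W$, and hence of every power of $T$. Since $FW\subseteq WF$ and
$\|Wg\|\Ge r\|g\|$ for $g\in\ddd(W)\cap\ran(F)$, we have
\begin{equation*}
r^k\|FTh\|\Le\|W^kFTh\|=\|FTW^kh\|\Le j^k\|T_j\|\,\|h\|,\quad k\Ge1.
\end{equation*}
Letting $k\to\infty$ gives $FTh=0$. As $r>j$ is arbitrary, the claim
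follows.

We may therefore regard $T_j$ as an element of $\ogr(\hh_j)$. It is
hyponormal, because $T_j^*h=E([0,j])T^*h$ for $h\in\hh_j$, and so it is
of class A. The operator $T_j^n=W|_{\hh_j}$ has modulus
$|W|\big|_{\hh_j}$ and commutes with the projections
$E(\varDelta)|_{\hh_j}$, so it is quasinormal. By Theorem~\ref{classA},
$T_j$ is quasinormal. In particular, $T_j$ commutes with
$|T_j|^n=|T_j^n|$, and hence with every $E(\varDelta)|_{\hh_j}$.

Put $\kk_1=\hh_1$ and $\kk_j=\hh_j\ominus\hh_{j-1}$ for $j\Ge2$. Then
$\kk_j$ reduces $T_j$ to a bounded quasinormal operator $S_j$. The
orthogonal sum $S=\bigoplus_jS_j$ in $\hh=\bigoplus_j\kk_j$ is
quasinormal, since the spectral projections of $|S|$ are the orthogonal
sums of those of the operators $|S_j|$.

It remains to see that $T=S$. The linear span $\ee$ of the spaces $\kk_j$
is a core for both $S$ and $S^*=\bigoplus_jS_j^*$. As $T$ is closed and
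agrees with $S$ on $\ee$, we have $S\subseteq T$, and thus
$T^*\subseteq S^*$. But $T^*$ is closed and
$\ee\subseteq\ddd(T)\subseteq\ddd(T^*)$. Hence $T^*=S^*$, and so $T=S$.
\end{proof}

\section{Paranormal roots and flatness}\label{Sec.6}

For a paranormal operator, $Q_t$ is still positive, but the decomposition
\eqref{squares} is not available. Lemma~\ref{key} supplies a substitute.

\begin{proof}[Proof of Theorem~\ref{para}]
Put $A=T^*T$ and $D=(T^{*m}T^m)^{1/m}$. Paranormality gives
$\nul(T^2)=\nul(T)$, so that
\begin{equation}\label{kernels}
\nul(D)=\nul(T)=\nul(A).
\end{equation}
It also gives $\langle Q_th,h\rangle\Ge(\|T^2h\|-t\|h\|)^2$ for
$h\in\hh$, so $Q_t\Ge0$ for all $t>0$.

Let $f_t$ be the polynomial \eqref{ft} with $(\alpha,\beta)=(m,k)$. Then
\begin{equation*}
f_t(x)=\sum_{j=0}^{k-2}\gamma_j\,t^{k-2-j}x^j(x-t)^2,\qquad
\gamma_j=\min\{(k-m)(j+1),\,m(k-1-j)\}.
\end{equation*}
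Indeed, when extended by zero to all integers, the sequence
$\{\gamma_j\}$ is piecewise linear, and its slope jumps by $k-m$, $-k$
and $m$ at $j=-1$, $m-1$ and $k-1$, respectively. By hypothesis
$L(f_t)=f_t(D)$, so \eqref{Lmap} yields
\begin{equation*}
\sum_{j=0}^{k-2}\gamma_j\,t^{k-2-j}\,T^{*j}Q_tT^j
=(D-t)^2\sum_{j=0}^{k-2}\gamma_j\,t^{k-2-j}D^j.
\end{equation*}
All the coefficients are positive, and the term $j=1$ is present because
$k\Ge3$. Hence there is a continuous function $c$ such that
\begin{equation}\label{est}
\|Q_t^{1/2}h\|+\|Q_t^{1/2}Th\|\Le c(t)\|(D-t)h\|,\quad h\in\hh,\ t>0.
\end{equation}
We now apply Lemma~\ref{key} three times. In each case the condition on
the kernel follows from \eqref{kernels}.

First, consider
\begin{equation*}
X:=T^{*2}T^2-2AD+D^2=Q_t+(D+t-2A)(D-t).
\end{equation*}
Since $\|Q_th\|\Le\|Q_t\|^{1/2}\|Q_t^{1/2}h\|$, \eqref{est} shows that
$X$ satisfies an estimate of the form \eqref{dom} with $B=D$. Thus $X=0$.
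In particular $AD$ is selfadjoint, so $AD=DA$, and
\begin{equation*}
Q_t=2AD-D^2-2tA+t^2=(A-t)^2-(A-D)^2.
\end{equation*}

Second, the positivity of $Q_t$ now says that $\|(A-D)h\|\Le\|(A-t)h\|$
for all $h\in\hh$ and $t>0$. The lemma with $B=A$ gives $A=D$, and so
$Q_t=(A-t)^2$.

Third, \eqref{est} now implies $\|(A-t)Th\|\Le c(t)\|(A-t)h\|$. The lemma
with $B=A$, applied to $AT-TA=(A-t)T-T(A-t)$, gives $AT=TA$.
\end{proof}

The assumption $k\Ge3$ cannot be dropped. There are non-quasinormal
operators with $T^{*2}T^2=(T^*T)^2$ (see \cite[Example~5.5]{JJS14}), and
they are of class A.

\end{document}
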